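\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cns}[equation]{Construction}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\aone}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DN}{\mathrm{DN}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
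\newcommand{\Mexp}{\mathbf{M}^{\exp}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\pH}{{}^{p}\mathrm{H}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Bti}{\mathrm{Bti}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cc}{\mathrm{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator*{\colim}{colim}

\title{The exponential motivic Galois group and the period conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Galois group of the exponential motives of Fres\'an and Jossen is the truncation of the derived Tannakian dual of exponential Voevodsky motives, as predicted by Gallauer and Pepin Lehalleur. We show that this group is an extension of the classical motivic Galois group by a group defined by topology alone. We deduce that the exponential period conjecture, up to rescaling the potential by an algebraic number, is equivalent to Grothendieck's period conjecture for classical motives.
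\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Exponential periods and their Galois groups}

Let $X$ be a variety over $\Qbar$, with a closed subvariety $Y$ and a potential $f:X\to\aone$. Twisted de\,Rham cohomology is paired with rapid decay homology by the integrals $\int_\sigma e^{-f}\eta$. These \emph{exponential periods} include the classical periods, the exponentials of algebraic numbers, Euler's constant, and the values of Bessel and Airy functions at algebraic points.

Fres\'an and Jossen~\cite{FJ} attach to $(X,Y,f)$ motives $M=\Hm^n(X,Y,f)$ in a Tannakian category $\Mexp(\Qbar)$. Their \emph{exponential period conjecture} predicts that
\begin{equation}\label{eq:EPC}
\trdeg \Per(M)=\dim G_M,
\end{equation}
where $\Per(M)$ is the field generated over $\Qbar$ by the periods of $M$, and $G_M$ is its Galois group. For $f=0$ this is Grothendieck's period conjecture, in the form given to it by Nori's theory.

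Gallauer and Pepin Lehalleur~\cite{GPL} take another route. They turn any coefficient system $C$ into a new one, $C_{\exp}$, and so obtain from Voevodsky motives a triangulated category $\DM_{\exp}(k)$ which is part of a six-functor formalism. In~\cite[\S\,1]{GPL} they predict a monoidal realization with values in $\Db(\Mexp(k))$, and an isomorphism between the Galois group $G^{\exp}(k)$ of $\Mexp(k)$ and a truncation of the derived Tannakian dual of $\DM_{\exp}(k)$.

Two questions arise. Do the two theories define the same group? And how much of~\eqref{eq:EPC} goes beyond the classical conjecture? We answer the first question, and we answer the second for every exponential motive after a rescaling of the potential.

\subsection*{Outline}

Let $k\subset\CC$ be a field. Rapid decay cohomology defines a monoidal functor $\omega:\DM_{\exp}(k)\to\mathrm D(\Q)$, with right adjoint $\omega_*$. The derived Tannakian dual is given by the Hopf algebra $\cH^{\exp}(k)=\omega\omega_*\Q$. We also consider the exponentiation $\DN_{\exp}$ of the coefficient system of Nori motivic sheaves. These objects are recalled in Section~\ref{sec:three}.

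In Section~\ref{sec:comparison} we prove both predictions (Theorems~\ref{thm:comparison} and~\ref{thm:hopf}). We have
\[
\DN_{\exp}(k)\simeq\Db(\Mexp(k)),\qquad
\Hm^{>0}(\cH^{\exp}(k))=0,\qquad
\Hm^0(\cH^{\exp}(k))\simeq\mathcal O(G^{\exp}(k)).
\]
One obstacle has no classical counterpart. The category $\DM_{\exp}(k)$ is presented in terms of \emph{smooth} potentials, whereas $\Mexp(k)$ is presented in terms of arbitrary ones. We use the fact that the potential $f(x)+y$ on $X\times\Gm$ is smooth whenever $X$ is. Smooth potentials therefore generate a nonzero tensor ideal, and in a Tannakian category such an ideal is everything.

The comparison makes the six operations available for the study of $G_M$. In Section~\ref{sec:structure} we use them to obtain, for every $M$, an exact sequence
\[
1\to G_M^{\per}\to G_M\to G_M^{\cl}\to1
\]
(Theorem~\ref{thm:exact}). The quotient is the Galois group of the classical motives in the tensor category generated by $M$. The kernel is the Tannakian group of the perverse sheaf underlying $M$.

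Section~\ref{sec:periods} is about periods. For $M=\Hm^n(X,Y,f)$ and $\lambda\in\Qbar^\times$, put $M_\lambda=\Hm^n(X,Y,\lambda f)$. Rescaling changes neither $\dim G_M$ nor the classical motives that $M$ generates. Write $\Per^{\cl}(M)$ for the period field of these classical motives. We prove, with no hypothesis on $(X,Y,f)$, that there is a number field $L$ such that
\[
\dim G_M^{\per}-1\ \le\ \trdeg\bigl(\Per(M_\lambda)/\Per^{\cl}(M)\bigr)\ \le\ \dim G_M^{\per}
\qquad\text{for all }\lambda\in\Qbar\setminus L
\]
(Theorem~\ref{thm:periods}). The possible loss of $1$ is due to the single number $\log\lambda$, and it does not occur when the monodromy in $\lambda$ is finite. Treating $\log\lambda$ separately, we obtain our main application (Theorem~\ref{thm:equivalence}):
\begin{quote}\itshape
Grothendieck's period conjecture holds for all classical motives over $\Qbar$ if and only if, for every exponential motive $M$ over $\Qbar$, the exponential period conjecture holds for $M_\lambda$ for a set of algebraic numbers $\lambda$ which is dense in $\CC$.
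\end{quote}
We do not prove the exponential period conjecture itself. The field $L$ is not effective, and the result says nothing about $\lambda=1$. In particular it does not decide whether Euler's constant is irrational.

\subsection*{Related and future work}

For classical motives, the comparison of Galois groups is due to Choudhury and Gallauer~\cite{CG}, who build on Nori's cellular filtrations~\cite{HMS} and Ayoub's Hopf algebra~\cite{Ayo14}. We follow their strategy, using the exponential basic lemma of~\cite{FJ}. Ivorra and Morel~\cite{IM} proposed Nori motivic sheaves on $\aone$ with vanishing cohomology as a definition of exponential motives; Theorem~\ref{thm:comparison} shows that it agrees with the original one. Other realizations of exponential sheaves are studied by Virk~\cite{Vir}.

Fres\'an and Jossen already relate $G_M$ to the Tannakian group of the perverse realization, and they characterize classical motives through that realization~\cite[Chapter~6]{FJ}. Our exact sequence is modelled on the one for motives over a base~\cite{Ayo14,Jac}.

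The link between exponential periods and $E$-functions is also due to Fres\'an and Jossen, and rests on Andr\'e's theory of $E$-operators~\cite{And00}. Our only input from transcendental number theory is the Siegel--Shidlovskii theorem. The idea of playing many independent values of $E$-functions against a few unknown constants is familiar from work on Euler's constant, for example~\cite{Riv}.

In December 2026, OpenAI announced a proof of Schanuel's conjecture, and results identifying the transcendence degree of classical periods with the dimension of the Mumford--Tate group~\cite{OAI}; see~\cite[\S\,4]{Xia} for a statement of the latter. We do not use these announcements. Their consequence for our results is recorded in Remark~\ref{rmk:announced}. Removing the rescaling remains open. It would require separating the values of $E$-functions at a prescribed point from classical periods and from Euler's constant.

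\section{Conventions}

\subsection{Algebraic geometry}

We fix a subfield $k\subset\CC$. Varieties are quasi-projective $k$-schemes, and all coefficients are rational. We write $\pi:\aone\to\operatorname{Spec}(k)$ for the structure map, $0$ for the zero section and $\mu$ for the addition. The sum of two potentials on a product is $f\boxplus f'$. For $r\in\mathbb R$ we put $S_r=\{z\in\CC\mid\operatorname{Re}z>r\}$.

A \emph{pair} $(X,Y,f)$ consists of a variety with potential $(X,f)$ and a closed subvariety $Y$. We then write $j$ for the inclusion of $X\setminus Y$.

\subsection{Category theory}\label{sec:cat}

Let $T$ be a representation of a quiver in finite-dimensional vector spaces. By Nori's theorem~\cite[Chapter~7]{HMS}, $T$ has a universal lift to a $\Q$-linear abelian category equipped with a faithful exact functor to finite-dimensional vector spaces. This is the \emph{Nori category} of $T$. It is the category of finite-dimensional comodules over the coalgebra $\int^{v}T(v)^\vee\otimes T(v)$, and each of its objects is a subquotient of a finite sum of objects $T(v)$.

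We regard comodules as vector spaces with a structure. Being a morphism is then a property of a linear map. A structure on a vector space induces at most one structure on any subquotient.

For an object $M$ of a Tannakian category, $\langle M\rangle$ is the Tannakian subcategory it generates.

\section{Three categories of exponential motives}\label{sec:three}

This section collects the definitions and the known results on which the comparison rests.

\subsection{Sheaves on the affine line}\label{sec:perv}

For a bounded algebraically constructible complex $K$ on $\CC$, set
\[
\Psi(K)=\colim_{r\to+\infty}\mathrm R\Gamma(\CC,S_r;K).
\]
We use the following facts, for which see~\cite[Chapter~2]{FJ} and~\cite[\S\,4]{KS}.
\begin{enumerate}[(1)]
\item The functor $\Psi$ is t-exact for the perverse t-structure. Its kernel consists of the constant complexes.
\item The cone of $\mu_!(K\boxtimes K')\to\mu_*(K\boxtimes K')$ is constant. The exterior product induces an isomorphism $\Psi(K)\otimes\Psi(K')\simeq\Psi(\mu_*(K\boxtimes K'))$.
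\item The Serre quotient $\Perv_0$ of $\Perv(\CC)$ by the constant objects is a neutral Tannakian category under convolution, with unit $0_*\Q$ and fiber functor $\Psi$.
\end{enumerate}

\subsection{Exponential Voevodsky motives}\label{sec:DM}

Let $\DM(S)$ be the category of rational \'etale motives over $S$, and $\DM_\cc(S)$ its subcategory of compact objects. The Betti realization $\Bti$ commutes with the six operations on $\DM_\cc$~\cite{Ayo10}. We need three facts about $S=\aone$.
\begin{enumerate}[(V1)]
\item The functor $\mathbb D=\underline{\Hom}(-,\one)$ is an anti-equivalence of $\DM_\cc(\aone)$, and $\mathbb D(f_\sharp\one)\simeq f_*\one$ for $f$ smooth~\cite[\S\,2.3]{Ayo07}.
\item As a thick subcategory, $\DM_\cc(\aone)$ is generated by the objects $g_*\one(i)$, where $g$ is projective with source smooth over $k$~\cite[\S\,2.2]{Ayo07}.
\item Let $\cK^{\sm}$ be the bounded homotopy category of the $\Q$-linear additive category freely generated by smooth affine $\aone$-schemes. Up to idempotent completions, $\DM_\cc(\aone)$ is obtained from $\cK^{\sm}$ by a Verdier localization, followed by the Spanier--Whitehead inversion of the complex $\mathsf G=[\{1\}\to\Gm]$.
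\end{enumerate}
We recall why (V3) holds. Rational \'etale descent amounts to Nisnevich excision and finite Galois descent~\cite[\S\,3.3]{CD}, and affine Nisnevich squares suffice~\cite{AHW}. Effective motives are thus the quotient of the derived category of presheaves by a set of compact objects, and Neeman's theorem~\cite{Nee} describes the compact objects of the quotient. The last step uses that the cyclic permutation of $\mathsf G^{\otimes3}$ is the identity in effective motives~\cite{Rob}.

By~\cite[\S\,4]{GPL}, the exponentiation $C_{\exp}(k)$ of a coefficient system $C$ is the kernel of $\pi_!$ on $C(\aone)$, with the convolution product $\mu_!(-\boxtimes-)$. The coreflector $\Pi$ identifies it with the Verdier quotient $C(\aone)/\pi^*C(k)$.

By \S\,\ref{sec:perv}, the functor $\Psi\circ\Bti$ is symmetric monoidal on the compact objects $\DM_{\exp,\cc}(k)$. We denote by $\omega:\DM_{\exp}(k)\to\mathrm D(\Q)$ its extension commuting with direct sums, and by $\omega_*$ the right adjoint of $\omega$.

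\begin{defn}\label{def:hopf}
The \emph{exponential motivic Hopf algebra} is $\cH^{\exp}(k)=\omega\omega_*\Q$, with the structure given by the weak Tannakian formalism of~\cite[I, \S\,1]{Ayo14}.
\end{defn}

\begin{rmk}\label{rmk:hopf}
A morphism $K\to\omega_*\Q$ is the same as a linear form $\xi$ on $\Hm^0(\omega K)$. Hence
\[
\Hm^n(\cH^{\exp}(k))=\colim_{(K,\xi)}\Hm^n(\omega K),
\]
where $K$ runs over compact objects. The elements are classes $[K,\xi,x]$, and they are multiplied by convolving the objects. For $n=0$ the colimit is the coend of \S\,\ref{sec:cat} for the functor $\Hm^0\omega$, with the same comultiplication. As $\Pi K\to K$ has constant cone, we may let $K$ run over all of $\DM_\cc(\aone)$.
\end{rmk}

\subsection{Exponentiated Nori motivic sheaves}

Ivorra and Morel~\cite{IM} define $\cM(S)$ as the quotient of the free abelian category on $\DM_\cc(S)$ by the kernel of the exact functor induced by $\pH^0\Bti$. For $S=\operatorname{Spec}(k)$ this is Nori's category of motives.

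The categories $\DN(S)=\Db(\cM(S))$ carry the six operations, and these commute with the conservative Betti realization~\cite{IM,Ter}. Tubach~\cite{Tub} shows that $\DN$ is a coefficient system. He also constructs a realization $\DM_\cc\to\DN$ which commutes with the six operations, and whose composite with $\pH^0$ is the universal functor.

\begin{notn}
Let $\Mbar$ be the Serre quotient of $\cM(\aone)$ by the objects with constant underlying perverse sheaf. Let $\hh:\DM_\cc(\aone)\to\Mbar$ be the induced homological functor.
\end{notn}

\begin{lem}\label{lem:Mbar}
\begin{enumerate}[(a)]
\item The category $\Mbar$ is the Nori category of $\Hm^0\Psi\Bti$ on $\DM_\cc(\aone)$.
\item We have $\DN_{\exp}(k)\simeq\Db(\Mbar)$. Convolution is t-exact, and $\Bti:\Mbar\to\Perv_0$ is a faithful exact tensor functor.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $\Psi$ is exact on perverse sheaves and kills exactly the constant ones. So $\Mbar$ is the quotient of the free abelian category on $\DM_\cc(\aone)$ by the kernel of the functor induced by $\Hm^0\Psi\Bti$. This quotient has the universal property of the Nori category, which proves~(a).

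An object $K\in\DN(\aone)$ lies in $\pi^*\DN(k)$ if and only if $\pi^*\pi_*K\to K$ is invertible. By conservativity this means that $\Bti(K)$ is constant, that is, that all $\pH^n(K)$ vanish in $\Mbar$. The equivalence in~(b) now follows from Miyachi's theorem $\Db(\mathcal A)/\Db_{\mathcal B}(\mathcal A)\simeq\Db(\mathcal A/\mathcal B)$ for a Serre subcategory $\mathcal B$~\cite[Theorem~3.2]{Miy}. The other claims hold because $\Psi\Bti$ is t-exact, conservative and monoidal on $\DN_{\exp}(k)$.
\end{proof}

\subsection{The category of Fres\'an and Jossen}\label{sec:FJ}

The category $\Mexp(k)$ is the Nori category of the representation
\[
[X,Y,f,n,i]\longmapsto\Hm^n(X,Y,f)(i)=\colim_{r\to+\infty}\Hm^n\bigl(X(\CC),Y(\CC)\cup f^{-1}(S_r)\bigr)(i).
\]
The quiver has three kinds of edges: pullbacks along morphisms of pairs, boundary maps of triples, and the K\"unneth isomorphisms for the product with $(\Gm,\{1\},0)$. We call a linear map \emph{motivic} if it is a morphism in $\Mexp(k)$.

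A pair $(X,Y,f)$ is \emph{cellular in degree $n$} if $X$ is affine and $\Hm^m(X,Y,f)=0$ for $m\neq n$. We use the following results of~\cite[\S\,3.3, Chapter~4, Theorem~5.1.1]{FJ}.
\begin{enumerate}[(N1)]
\item If $X$ is affine of dimension at most $n$, every closed subvariety of dimension less than $n$ is contained in a closed subvariety $Y$ of dimension less than $n$ such that $(X,Y,f)$ is cellular in degree $n$.
\item The category $\Mexp(k)$ is neutral Tannakian, with the forgetful functor as fiber functor. The K\"unneth isomorphism for a product of two cellular pairs is motivic.
\item Giving each pair the zero potential defines a fully faithful tensor functor $\cM(k)\to\Mexp(k)$.
\end{enumerate}
The objects in the essential image of this last functor are called \emph{classical}. We write $G^{\exp}(k)$ for the Tannakian group of $\Mexp(k)$.

\section{The comparison}\label{sec:comparison}

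\begin{cns}\label{cns:alpha}
Send the vertex $[X,Y,f,n,i]$ to $\hh(f_*j_!\one(i)[n])\in\Mbar$. The underlying vector space is $\Hm^n(X,Y,f)(i)$. The three kinds of edges lift to $\DM_\cc(\aone)$, by functoriality, by the localization triangle, and by the definition of the Tate twist. We obtain an exact functor
\[
\alpha:\Mexp(k)\to\Mbar
\]
which is the identity on underlying vector spaces. On classical motives it agrees with $0_*$, since this is so on vertices.
\end{cns}

We will construct an inverse of $\alpha$. This means putting the structure of an exponential motive on $\Hm^0\Psi\Bti(K)$ for every $K\in\DM_\cc(\aone)$.

\subsection{Complexes of varieties with potential}

\begin{notn}
Let $\cK$ be the bounded homotopy category of the $\Q$-linear additive category freely generated by all affine varieties with potential. We use homological indexing. The category $\cK$ contains $\cK^{\sm}$, and products of varieties give it a tensor product. An affine pair defines the object $[Y\to X]$, with $X$ in degree $0$.

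Since $\DM(\aone)$ is a stable $\Q$-linear $\infty$-category, $(X,f)\mapsto f_*\one$ extends to an exact functor
\[
\Phi:\cK^{\mathrm{op}}\to\DM_\cc(\aone).
\]
It sends $[Y\to X]$ to $f_*j_!\one$. On $\cK^{\sm}$ it is the functor of (V3) followed by $\mathbb D$.

For $E\in\cK$, let $C^*(E)$ be the total complex obtained by applying $(X,f)\mapsto\colim_rC^*(X(\CC),f^{-1}(S_r))$ termwise, where $C^*$ denotes singular cochains. It computes $\Psi\Bti\,\Phi(E)$. We denote its cohomology by $\Hm^n(E)$.
\end{notn}

A \emph{cellular filtration} of an affine variety with potential is an exhaustive chain of closed subvarieties $\emptyset=X_{-1}\subset X_0\subset X_1\subset\cdots$, with $\dim X_p\le p$ and $(X_p,X_{p-1},f)$ cellular in degree $p$. A cellular filtration of a complex is a cellular filtration of each variety occurring in it, such that the morphisms occurring in the differential preserve the filtrations.

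\begin{prop}\label{prop:cellular}
\begin{enumerate}[(a)]
\item For $E\in\cK$ and $n\in\Z$ there are morphisms $E\leftarrow E^{(n)}\to P^{n}$ in $\cK$ with the following properties. The object $P^n$ is a finite sum of objects $[Y\to X][n-p]$ with $(X,Y,f)$ cellular in degree $p$. We have $\Hm^m(E^{(n)})=0$ for $m>n$. The induced maps
\begin{equation}\label{eq:subquotient}
\Hm^n(E)\hookrightarrow\Hm^n(E^{(n)})\twoheadleftarrow\Hm^n(P^n)
\end{equation}
are injective and surjective, respectively.
\item The spaces $\Hm^n(E)$ carry structures of exponential motives which are functorial in $E$ and compatible with shifts, and which for $E=[Y\to X]$ give the motive $\Hm^n(X,Y,f)$.
\end{enumerate}
\end{prop}
\begin{proof}
By (N1) and descending induction, given closed subvarieties $Z_p\subset X$ with $\dim Z_p\le p$, there is a cellular filtration with $Z_p\subset X_p$ for all $p$. Apply this to the terms of a complex, starting in the highest degree. We find that every complex has a cellular filtration, and that any two are contained in a third. Also, a chain map $E\to E'$ preserves a given filtration on $E$ and a suitable one on $E'$.

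Fix a cellular filtration of $E$, and write $E_{q,p}$ for the $p$-th step of the term $E_q$. Let $E^{(n)}$ be the complex with $E_{q,n-q}$ in degree $q$. Put
\[
P^n=\bigoplus_q\,[E_{q,n-q-1}\to E_{q,n-q}][q].
\]
Its term in degree $q$ is $E_{q,n-q}\oplus E_{q-1,n-q}$. With suitable signs, $(\mathrm{id},d)$ is a chain map $E^{(n)}\to P^n$.

The restriction $C^*(E^{(n)})\to C^*(E^{(n-1)})$ is surjective. The differential of $E^{(n)}$ factors through $E^{(n-1)}$. So the kernel of the restriction is the direct sum over $q$ of the relative cochain complexes of the pairs $(E_{q,n-q},E_{q,n-q-1})$, shifted by $q$. Its inclusion in $C^*(E^{(n)})$ factors through a quasi-isomorphism to $C^*(P^n)$, whose cohomology is concentrated in degree $n$.

We are now in the situation of the skeleton filtration of a CW complex. The long exact sequences prove~(a). They also identify $\Hm^n(E)$, through~\eqref{eq:subquotient}, with the cohomology of
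\begin{equation}\label{eq:cellular-complex}
\Hm^{n-1}(P^{n-1})\to\Hm^n(P^n)\to\Hm^{n+1}(P^{n+1}).
\end{equation}

The terms of~\eqref{eq:cellular-complex} are sums of motives of pairs. The differentials are linear combinations of boundary maps of triples and of pullbacks, so they are motivic. This defines a structure of motive on $\Hm^n(E)$. A chain map preserving the filtrations induces a motivic map of the complexes~\eqref{eq:cellular-complex}. Applied to the identity, this shows that the structure does not depend on the filtration. Applied to arbitrary chain maps, it gives functoriality.

Finally, let $E=[Y\to X]$. Then $E^{(n)}=[Y_{n-1}\to X_n]$, and~\eqref{eq:subquotient} reads
\[
\Hm^n(X,Y,f)\hookrightarrow\Hm^n(X_n,Y_{n-1},f)\twoheadleftarrow\Hm^n(X_n,X_{n-1},f)\oplus\Hm^{n-1}(Y_{n-1},Y_{n-2},f).
\]
Up to sign these maps are two pullbacks and a boundary map, so they are motivic for the original structures. Hence the new structure on $\Hm^n(X,Y,f)$ is the original one.
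\end{proof}

\begin{cor}\label{cor:agree}
Let $E\in\cK$ and $n,i\in\Z$.
\begin{enumerate}[(a)]
\item The K\"unneth isomorphism $\Hm^{n+1}(E\otimes\mathsf G)(1)\simeq\Hm^n(E)$ is motivic.
\item We have $\alpha(\Hm^n(E)(i))=\hh(\Phi(E)(i)[n])$, as structures on the same vector space.
\end{enumerate}
\end{cor}
\begin{proof}
In each case we compare two comodule structures on the same space, both functorial in $E$. By~\eqref{eq:subquotient} it suffices to compare them for $E=[Y\to X]$. There~(b) is the definition of $\alpha$.

For~(a), the evident morphism
\[
[Y\to X]\otimes\mathsf G\to[(Y\times\Gm)\cup(X\times\{1\})\to X\times\Gm]
\]
induces a bijection on cohomology by excision, and this bijection is motivic. For the pair on the right, the K\"unneth isomorphism is an edge of the quiver.
\end{proof}

\subsection{Smooth potentials}

\begin{prop}\label{prop:beta}
There is an exact functor $\beta:\Mbar\to\Mexp(k)$, equal to the identity on underlying vector spaces, such that $\beta\hh(\Phi(E)(i))=\Hm^0(E)(i)$ for all $E\in\cK^{\sm}$ and $i\in\Z$.
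\end{prop}
\begin{proof}
We claim that every morphism $u:\Phi(E)(i)\to\Phi(E')(i')$, with $E,E'\in\cK^{\sm}$, induces a motivic map $\Hm^0(E)(i)\to\Hm^0(E')(i')$.

By Corollary~\ref{cor:agree}(a), we may twist $u$ by a large negative integer and absorb the twists into $E$ and $E'$, using powers of $\mathsf G$. By (V1) and (V3), we may then assume that $i=i'=0$ and that $u$ comes from a fraction of two morphisms in the idempotent completion of $\cK^{\sm}$. Both morphisms induce motivic maps, by Proposition~\ref{prop:cellular}(b). The denominator becomes invertible in $\DM_\cc(\aone)$, so the map it induces is bijective and has a motivic inverse. This proves the claim.

By (V1) and (V3), every $K\in\DM_\cc(\aone)$ is a retract of some $\Phi(E)(i)$. By the claim, $\Hm^0\Psi\Bti(K)$ inherits a structure of motive which is independent of the presentation and functorial in $K$. We conclude by Lemma~\ref{lem:Mbar}(a).
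\end{proof}

\begin{prop}\label{prop:generation}
Every exponential motive is a subquotient of a finite sum of motives $\Hm^0(E)(i)$ with $E\in\cK^{\sm}$.
\end{prop}
\begin{proof}
Every variety carries a torsor under a vector bundle whose total space is affine, by Jouanolou's trick. Pulling back to it does not change the motive of a pair. By Proposition~\ref{prop:cellular}, every motive is therefore a subquotient of a sum of twists of motives of cellular pairs.

Let $y$ be the coordinate on $\Gm$. The pair $(\Gm,\emptyset,y)$ is cellular in degree $1$, and $J=\Hm^1(\Gm,\emptyset,y)$ has dimension one. By (N2), $J$ is invertible. Given a motive $M$, apply the previous paragraph to $M\otimes J^{-1}$ and tensor with $J$. By (N2) again, it is enough to treat the motives
\[
\Hm^n(X,Y,f)\otimes J\simeq\Hm^{n+1}(X\times\Gm,Y\times\Gm,f\boxplus y),
\]
where $(X,Y,f)$ is cellular in degree $n$.

By resolution of singularities, the inclusion $Y\to X$ lifts to a morphism $Y_\bullet\to X_\bullet$ of hypercovers by smooth affine varieties. Here hypercovers are taken for the topology generated by open covers and proper surjections, for which cohomological descent holds after any base change~\cite[\S\S\,5.3, 6.2]{Del}. Let $E'\in\cK$ be the cone of the associated map of complexes, with the terms of degree greater than $n+2$ removed. Put $E=E'\otimes(\Gm,y)$.

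By descent, the morphism $E\to[Y\times\Gm\to X\times\Gm]$ induces a bijection on $\Hm^{n+1}$, and this bijection is motivic. Each variety in $E$ has the form $Z\times\Gm$, with $Z$ smooth and with a potential $g\boxplus y$. The differential of such a potential vanishes nowhere. Hence $E\in\cK^{\sm}$.
\end{proof}

\subsection{The comparison theorems}

\begin{thrm}\label{thm:comparison}
The functor $\alpha:\Mexp(k)\to\Mbar$ is an equivalence of tensor categories. Consequently
\[
\DN_{\exp}(k)\simeq\Db(\Mexp(k)),
\]
and under this equivalence convolution is t-exact and extends the tensor product of $\Mexp(k)$. There is a symmetric monoidal exact functor
\[
R_{\exp,\mathrm{Nori}}:\DM_{\exp,\cc}(k)\to\Db(\Mexp(k))
\]
which lifts $\omega$, and such that the $n$-th cohomology of the image of $\Pi f_*j_!\one$ is the motive $\Hm^n(X,Y,f)$.
\end{thrm}
\begin{proof}
The functors $\alpha$ and $\beta$ are the identity on underlying vector spaces. By Corollary~\ref{cor:agree}(b) and Proposition~\ref{prop:beta}, they exchange the objects $\Hm^0(E)(i)$ and $\hh(\Phi(E)(i))$ for $E\in\cK^{\sm}$.

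The first family generates $\Mexp(k)$ under sums and subquotients, by Proposition~\ref{prop:generation}. The second generates $\Mbar$ in the same sense, by Lemma~\ref{lem:Mbar}(a), (V1) and (V3). Hence $\alpha$ and $\beta$ are inverse to each other.

It remains to see that the identity of $M\otimes M'$ is a morphism from the convolution of $\alpha(M)$ and $\alpha(M')$ to $\alpha(M\otimes M')$. This property passes to sums and subquotients. So we may take $M$ and $M'$ to be twists of motives of cellular pairs. By (N2), we must then show that the K\"unneth isomorphism is a morphism in $\Mbar$. Up to sign, it is induced by the composite
\[
\mu_!(f_*j_!\one\boxtimes f'_*j'_!\one)\to\mu_*(f_*j_!\one\boxtimes f'_*j'_!\one)\to(f\boxplus f')_*(j\times j')_!\one,
\]
which is a morphism in $\DN(\aone)$. Thus $\alpha$ is a tensor equivalence.

The statements about $\DN_{\exp}(k)$ follow from Lemma~\ref{lem:Mbar}(b). Tubach's realization commutes with the six operations. It therefore induces a symmetric monoidal functor $\DM_{\exp,\cc}(k)\to\DN_{\exp}(k)$, and this is $R_{\exp,\mathrm{Nori}}$.
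\end{proof}

\begin{thrm}\label{thm:hopf}
We have $\Hm^n(\cH^{\exp}(k))=0$ for $n>0$. There is a canonical isomorphism of Hopf algebras
\[
\mathcal O(G^{\exp}(k))\simeq\Hm^0(\cH^{\exp}(k)).
\]
\end{thrm}
\begin{proof}
We use Remark~\ref{rmk:hopf}. Let $[K,\xi,x]$ be a class of degree $n>0$. We may assume that $K=\Phi(E)(i)$, since every compact object is a retract of such an object. Consider the morphism $K\to K'=\Phi(E^{(0)})(i)$ given by Proposition~\ref{prop:cellular}(a). It is injective on $\Hm^0\Psi\Bti$, so $\xi$ extends to a linear form $\xi'$ for $K'$. As $\Hm^n(E^{(0)})=0$, we get $[K,\xi,x]=[K',\xi',0]=0$.

By Lemma~\ref{lem:Mbar}(a), $\Hm^0(\cH^{\exp}(k))$ is the coalgebra of $\Mbar$. The realization in $\DN_{\exp}(k)$ is monoidal and convolution there is t-exact. So the product of Remark~\ref{rmk:hopf} is the one defined by the tensor product of $\Mbar$. The isomorphism now follows from Theorem~\ref{thm:comparison}.
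\end{proof}

The computations of~\cite[\S\,6.4]{GPL} now apply to extension groups in $\Mexp(k)$. Here is an example.

\begin{cor}
For classical motives $M$ and $N$ we have
\[
\Ext^n_{\Mexp(k)}(M,N)\simeq\Ext^n_{\cM(k)}(M,N)\oplus\Ext^{n-1}_{\cM(k)}(M,N(-1)).
\]
\end{cor}
\begin{proof}
The left side is $\Hom_{\DN(\aone)}(\Pi0_*M,0_*N[n])$. Apply $\Hom(-,0_*N[n])$ to the triangle $\Pi0_*M\to0_*M\to\pi^*M(1)[2]$. The resulting long exact sequence breaks into split short exact sequences, because $\Pi0_*$ has a retraction~\cite[\S\,4.4]{GPL}.
\end{proof}

\section{Structure of the Galois group}\label{sec:structure}

From now on we identify $\Mexp(k)$ with $\Mbar$. We call $\Bti:\Mexp(k)\to\Perv_0$ the \emph{perverse realization}. An object of $\Perv_0$ is \emph{trivial} if it is a sum of copies of the unit.

\begin{lem}\label{lem:fixed-part}
Every exponential motive $N$ has a classical submotive whose perverse realization is the largest trivial subobject of $\Bti(N)$. In particular, $N$ is classical if and only if $\Bti(N)$ is trivial.
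\end{lem}
\begin{proof}
Represent $N$ by $K_0\in\cM(\aone)$, and let $K$ be the cone of $\pi^*\pi_*K_0\to K_0$. By Artin vanishing, $\pi_*K_0$ lives in degrees $-1$ and $0$. Moreover $\pi^*\Hm^{-1}(\pi_*K_0)[1]$ is the largest constant subobject of $K_0$. So $K$ lies in $\cM(\aone)$, represents $N$, and satisfies $\pi_*K=0$.

It follows that $\Hom$ and $\Ext^1$ from a constant perverse sheaf to $\Bti(K)$ vanish. Morphisms to $\Bti(K)$ are therefore the same in $\Perv(\CC)$ and in $\Perv_0$, and
\[
\Hom_{\Perv_0}(0_*\Q,\Bti(N))=\Hm^0(0^!\Bti(K)).
\]
The object $0^!K$ lives in degrees $\ge0$, so the counit gives a morphism $0_*\Hm^0(0^!K)\to K$. Its source is classical. Its realization is the evaluation map $0_*\Q\otimes\Hom_{\Perv_0}(0_*\Q,\Bti(N))\to\Bti(N)$, which is the inclusion of the largest trivial subobject.
\end{proof}

\begin{lem}\label{lem:semisimple}
The perverse realization of a simple exponential motive is semisimple.
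\end{lem}
\begin{proof}
A simple motive is a subquotient of $\hh(K)$ for some $K\in\DM_\cc(\aone)$. By (V2) and the long exact sequences of $\hh$, it is a subquotient of some $\hh(g_*\one(i)[n])$, with $g$ projective with smooth source. The underlying perverse sheaf of this object is semisimple by the decomposition theorem~\cite[Th\'eor\`eme~6.2.5]{BBD}.
\end{proof}

\begin{notn}
Let $M$ be an exponential motive. We write $G_M$ and $G_M^{\per}$ for the Tannakian groups of $\langle M\rangle$ and of $\langle\Bti(M)\rangle\subset\Perv_0$. By Lemma~\ref{lem:fixed-part}, the classical objects of $\langle M\rangle$ form a Tannakian subcategory $\langle M\rangle^{\cl}$ which is stable under subquotients. We write $G_M^{\cl}$ for its group.
\end{notn}

\begin{thrm}\label{thm:exact}
For every exponential motive $M$ there is an exact sequence
\[
1\to G_M^{\per}\to G_M\to G_M^{\cl}\to1.
\]
\end{thrm}
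\begin{proof}
Every object of $\langle\Bti(M)\rangle$ is a subquotient of the realization of an object of $\langle M\rangle$. So $G^{\per}_M\to G_M$ is a closed immersion. The subcategory $\langle M\rangle^{\cl}$ is full and stable under subquotients, so $G_M\to G_M^{\cl}$ is surjective. Let $H$ be its kernel. Then $G_M^{\per}\subset H$. By Lemma~\ref{lem:fixed-part}, in any representation of $G_M$ a vector fixed by $G_M^{\per}$ is fixed by $H$.

By Chevalley's theorem, $G_M^{\per}$ is the stabilizer of a line $\Q v$ in a representation $V$ of $G_M$. Let $\chi$ be the character of $G_M^{\per}$ on this line. It is a constituent of some simple subquotient $V'$ of the $G_M$-module $V$. By Lemma~\ref{lem:semisimple}, $V'$ is semisimple as a $G_M^{\per}$-module. Hence $V'^{\vee}$ contains a vector $v'\neq0$ on which $G_M^{\per}$ acts by $\chi^{-1}$.

The vector $v\otimes v'$ is fixed by $G_M^{\per}$, hence by $H$. So $H$ stabilizes $\Q v$, and $H=G_M^{\per}$.
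\end{proof}

\section{Periods of varieties with potential}\label{sec:periods}

In this section $k=\Qbar$. All subfields of $\CC$ denoted by the letter $K$ contain $\Qbar$ and have finite transcendence degree.

\subsection{Period torsors and rescaling}

We recall the setting of~\cite[Chapters~7 and~8]{FJ}. Twisted de\,Rham cohomology is a fiber functor on $\Mexp(\Qbar)$. The tensor isomorphisms between it and rapid decay cohomology, on $\langle M\rangle$, form a $G_M$-torsor over $\Qbar$. Integration defines a complex point of this torsor, with residue field $\Per(M)$. Hence $\trdeg\Per(M)\le\dim G_M$. If equality holds, we say that $M$ \emph{satisfies the period conjecture}.

A Tannakian subcategory of $\langle M\rangle$ stable under subquotients defines a quotient of $G_M$, and a quotient of the torsor. The fibers of the map of torsors have the dimension of the kernel. This has two consequences. First, if $M$ satisfies the period conjecture then so does every object of $\langle M\rangle$. Second, if $\Per^{\cl}(M)\subset\Per(M)$ is the period field of $\langle M\rangle^{\cl}$, then Theorem~\ref{thm:exact} gives
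\begin{equation}\label{eq:upper}
\trdeg\bigl(\Per(M)/\Per^{\cl}(M)\bigr)\le\dim G_M^{\per}.
\end{equation}

\begin{defn}
For $\lambda\in\Qbar^\times$, the \emph{rescaling} $M\mapsto M_\lambda$ is the pushforward along the automorphism $z\mapsto\lambda z$ of $\aone$.
\end{defn}

Rescaling sends $\Hm^n(X,Y,f)$ to $\Hm^n(X,Y,\lambda f)$. It is a tensor autoequivalence which fixes classical motives. So it changes neither $\langle M\rangle^{\cl}$ nor the dimensions of the three groups in Theorem~\ref{thm:exact}.

\subsection{The Fourier connection}

Fix $M=\Hm^n(X,Y,f)$. Let $\cG$ be the regular holonomic $\mathcal D$-module on $\aone_{\Qbar}$ given by the Gauss--Manin system of the pair; it corresponds to $\pH^n(f_*j_!\Q)$. Let $\cE$ be the restriction to $\Gm=\operatorname{Spec}\Qbar[t^{\pm1}]$ of its Fourier transform. We use the following facts; see~\cite[Chapter~12]{Kat}, \cite{HR} and~\cite[Chapter~7]{FJ}.
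\begin{enumerate}[(F1)]
\item The module $\cE$ is a vector bundle with connection, regular singular at $0$. Its exponential factors at $\infty$ have the form $e^{-at}$, where $a\in\Qbar$ is a singular point of $\cG$.
\item The differential Galois group of $\cE$ over $\CC$ is $G_M^{\per}\otimes\CC$.
\item The fiber of $\cE$ at $\lambda$ is the twisted de\,Rham cohomology of $(X,Y,\lambda f)$. Integrating a basis of $\cE$ over a horizontal basis of rational rapid decay cycles gives a fundamental matrix $P(t)$. For every $\lambda\in\Qbar^\times$ and on every branch, the entries of $P(\lambda)$ generate $\Per(M_\lambda)$.
\end{enumerate}

\begin{defn}
We put $\delta(M)=0$ if the monodromy of $\cE$ has finite order, and $\delta(M)=1$ otherwise.
\end{defn}

Let $\mathbf E\subset\Qbar[[t]]$ be the ring of $E$-functions. We need two theorems about it.
\begin{enumerate}[(E1)]
\item (Andr\'e~\cite[Th\'eor\`eme~4.3]{And00}.) Every solution of the Fourier transform of a $G$-operator is a $\CC$-linear combination of functions $F(t)\,t^a\log^b t$, with $F\in\mathbf E$, $a\in\Q$ and $b\in\Z_{\ge0}$.
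\item (Siegel--Shidlovskii~\cite{Shi}.) Let $F_1,\dots,F_m\in\mathbf E$ form a solution of a linear differential system over $\Qbar(t)$ with no pole at $t=1$. Then the transcendence degree of $F_1(1),\dots,F_m(1)$ over $\Qbar$ equals that of $F_1,\dots,F_m$ over $\CC(t)$.
\end{enumerate}

\begin{lem}\label{lem:shape}
We have $P(t)=F(t)\,t^A\,C$. Here $F$ has entries in $\mathbf E[t^{-1}]$, the matrix $A$ is rational and in Jordan form, and $C$ is an invertible complex matrix. The matrix $A$ is diagonal if and only if $\delta(M)=0$.
\end{lem}
\begin{proof}
The connection $\cE$ is defined over $\Qbar$ and is regular singular at $0$. So there is such a factorization in which $F$ is an invertible matrix over $\Qbar((t))$, and $A$ is a matrix over $\Qbar$ in Jordan form.

At the generic point, $\cG$ is a successive extension of subquotients of Gauss--Manin connections. By~\cite[Chapters~IV and~V]{And89}, each section of $\cG$ is therefore killed by a $G$-operator. So the entries of $Ft^A$ have the form described in (E1).

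Comparing the terms free of logarithms, we see that the eigenvalues of $A$ are rational and that the entries of $F$ lie in the $\CC$-span of $\mathbf E[t^{-1}]$. These entries have algebraic coefficients. Applying a $\Qbar$-linear retraction $\CC\to\Qbar$ to the coefficients shows that they lie in $\mathbf E[t^{-1}]$. Finally, the monodromy is conjugate to $e^{2\pi iA}$.
\end{proof}

\begin{notn}
Let $s$ be the transcendence degree over $\CC(t)$ of the entries of $F$. Let $\cE^+$ be the connection with fundamental matrix $P^+(t)=\operatorname{diag}(P(t),t^A)$, and let $G^+$ be its differential Galois group. Since $\log t$ is transcendental over $\CC((t))$, we have
\begin{equation}\label{eq:dimG+}
\dim G^+=s+\delta(M).
\end{equation}
\end{notn}

\begin{lem}\label{lem:defect}
Suppose that $K$ contains the entries of $C$. For every $\lambda\in\Qbar^\times$,
\[
\dim G_M^{\per}-\trdeg_KK(P(\lambda))\ \le\ s+\delta(M)-\trdeg_KK(F(\lambda),\lambda^A).
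\]
\end{lem}
\begin{proof}
Let $Z$ be the Zariski closure, over $\Gm$, of the graph of $P^+$ in the invertible matrices. The entries of $P^+$ lie in $K((t^{1/N}))[\log t]$ for some $N$. So their polynomial relations over $\CC[t^{\pm1}]$ are spanned by relations over $K[t^{\pm1}]$, and $Z$ is defined over $K$.

The connection $\cE^+$ has no singularity on $\Gm$. Its frame bundle thus has a closed horizontal $G^+$-subtorsor over all of $\Gm$ which contains the graph of $P^+$. Hence the fiber $Z_\lambda$ is contained in $P^+(\lambda)G^+$.

Project to the first diagonal block. By (F2), this projection maps $G^+$ onto $G_M^{\per}\otimes\CC$. Its fibers on $Z_\lambda$ therefore have dimension at most $\dim G^+-\dim G_M^{\per}$. The fiber through $P^+(\lambda)$ is defined over $K(P(\lambda))$. It follows that
\[
\trdeg_KK(P^+(\lambda))\le\trdeg_KK(P(\lambda))+\dim G^+-\dim G_M^{\per}.
\]
We conclude by~\eqref{eq:dimG+} and the equality $K(P^+(\lambda))=K(F(\lambda),\lambda^A)$.
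\end{proof}

\subsection{Independence of rescalings}

Recall the exponential torus of a connection at $\infty$~\cite[Chapter~3]{vdPS}. If the exponential factors are $e^{at}$, it is the subtorus of the differential Galois group whose character group is generated by the numbers $a$. It acts trivially on a representation exactly when the corresponding connection is regular singular at $\infty$.

Let $W\subset\Qbar$ be the character group of the exponential torus $T\subset G^+$. Let $L_0$ be the number field generated by $W$.

\begin{prop}\label{prop:independence}
If $\lambda_1,\dots,\lambda_m\in\Qbar$ are linearly independent over $L_0$, then
\[
\trdeg\Qbar\bigl(F(\lambda_1),\dots,F(\lambda_m)\bigr)=ms.
\]
\end{prop}
\begin{proof}
Let $N$ be the smallest closed normal subgroup of $G^+$ containing $T$. The representations of $G^+/N$ correspond to connections on $\Gm$ which are regular singular at both $0$ and $\infty$. So the monodromy generates a Zariski dense subgroup of $G^+/N$. By Lemma~\ref{lem:shape}, this gives $\dim G^+/N\le\delta(M)$. Thus $\dim N\ge s$ by~\eqref{eq:dimG+}. Moreover $N$ fixes the entries of $t^A$, because $T$ acts trivially on the second summand of $\cE^+$.

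Let $\widetilde G\subset(G^+)^m$ be the differential Galois group of the connection with fundamental matrix
\[
\operatorname{diag}\bigl(P^+(\lambda_1t),\dots,P^+(\lambda_mt)\bigr).
\]
It surjects onto each factor. Its exponential torus has character group $\lambda_1W+\dots+\lambda_mW$. By hypothesis this sum is direct, so the torus is $T^m$.

In particular $\widetilde G$ contains the copy of $T$ placed in the $i$-th factor. Conjugating this copy by elements of $\widetilde G$ gives all its $G^+$-conjugates in that factor. Hence $N^m\subset\widetilde G$.

The Picard--Vessiot field of $\widetilde G$ is generated over $\CC(t,t^A)$ by the entries of the $F(\lambda_it)$, and $N^m$ fixes $\CC(t,t^A)$. So these entries have transcendence degree at least $ms$ over $\CC(t)$, and hence exactly $ms$.

If $P'=BP$, then $F'=BF-FA/t$, and $B$ has entries in $\Qbar[t^{\pm1}]$. After multiplication by a power of $t$, the entries of the $F(\lambda_it)$ are therefore $E$-functions forming a solution of a system with no pole at $t=1$. We conclude by (E2).
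\end{proof}

\begin{cor}\label{cor:number-field}
For every $K$ there is a number field $L$ such that $\trdeg_KK(F(\lambda))=s$ for all $\lambda\in\Qbar\setminus L$.
\end{cor}
\begin{proof}
By the case $m=1$ of Proposition~\ref{prop:independence}, the transcendence degree is at most $s$ for all $\lambda\neq0$. Suppose that it is less than $s$ for $\lambda_1,\dots,\lambda_m$, and that these numbers are linearly independent over $L_0$. The proposition gives
\[
ms\le\trdeg K+m(s-1),
\]
so $m\le\trdeg K$. The exceptional numbers thus span a finite-dimensional $L_0$-subspace of $\Qbar$. Such a subspace is contained in a number field.
\end{proof}

\subsection{The period conjecture}

\begin{thrm}\label{thm:periods}
Let $M=\Hm^n(X,Y,f)$ be the motive of a pair over $\Qbar$. For $\lambda\in\Qbar^\times$ put
\[
d(\lambda)=\dim G_M^{\per}-\trdeg\bigl(\Per(M_\lambda)/\Per^{\cl}(M)\bigr).
\]
\begin{enumerate}[(a)]
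\item There is a number field $L$ such that $0\le d(\lambda)\le\delta(M)$ for all $\lambda\in\Qbar\setminus L$.
\item There is a field $K$ of finite transcendence degree, containing $2\pi i$, with the following property. For every subgroup $\Gamma\subset\Qbar^\times$ of finite rank there is a number field $L_\Gamma$ such that $d(\lambda)=0$ whenever $\lambda\in\Gamma\setminus L_\Gamma$ and $\log\lambda$ is transcendental over $K$.
\item If $d(\lambda)=0$, then $M_\lambda$ satisfies the period conjecture if and only if all classical motives in $\langle M\rangle$ do.
\end{enumerate}
\end{thrm}
\begin{proof}
We have $d(\lambda)\ge0$ by~\eqref{eq:upper} applied to $M_\lambda$. Let $K$ be generated over $\Per^{\cl}(M)$ by $2\pi i$ and the entries of $C$. Enlarging the base field can only lower a transcendence degree. So (F3) and Lemma~\ref{lem:defect} give
\begin{equation}\label{eq:defect}
d(\lambda)\le s+\delta(M)-\trdeg_KK(F(\lambda),\lambda^A).
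\end{equation}
Corollary~\ref{cor:number-field} for the field $K$ now proves~(a). It also proves~(b) when $\delta(M)=0$.

Suppose that $\delta(M)=1$. Then $K(\lambda^A)=K(\log\lambda)$. The field $K_\Gamma$ generated over $K$ by the logarithms of the elements of $\Gamma$ has finite transcendence degree, because $\Gamma$ has finite rank. Let $L_\Gamma$ be the number field that Corollary~\ref{cor:number-field} attaches to $K_\Gamma$.

For $\lambda\in\Gamma\setminus L_\Gamma$, the entries of $F(\lambda)$ have transcendence degree $s$ over $K_\Gamma$, hence also over its subfield $K(\log\lambda)$. If $\log\lambda$ is transcendental over $K$, the right side of~\eqref{eq:defect} is then zero. This proves~(b).

Finally, Theorem~\ref{thm:exact} gives
\[
\dim G_{M_\lambda}-\trdeg\Per(M_\lambda)=d(\lambda)+\bigl(\dim G_M^{\cl}-\trdeg\Per^{\cl}(M)\bigr).
\]
The group $G^{\cl}_M$ is of finite type, so $\langle M\rangle^{\cl}$ is generated by one classical motive. The term in parentheses vanishes if and only if this generator satisfies the period conjecture. This proves~(c).
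\end{proof}

\begin{thrm}\label{thm:equivalence}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item Every classical motive over $\Qbar$ satisfies the period conjecture.
\item For every exponential motive $M$ over $\Qbar$, the set of $\lambda\in\Qbar^\times$ such that $M_\lambda$ satisfies the period conjecture is dense in $\CC$.
\end{enumerate}
\end{thrm}
\begin{proof}
Rescaling fixes classical motives, so (ii) implies (i).

Assume (i). Taking the product of a pair with $(\aone,\{0,1\},0)$ raises the degree by one without changing the motive. Disjoint unions give direct sums, and $\Hm^1(\Gm,\{1\},0)$ generates all Tate twists. So every exponential motive lies in the Tannakian category generated by the motive of a single pair. The period conjecture passes to the objects of that category. We may therefore assume that $M=\Hm^n(X,Y,f)$.

Let $K$ be as in Theorem~\ref{thm:periods}(b). Statement (i) for Kummer motives implies that the logarithms of the primes are algebraically independent. So there is a prime $p$ such that $\log p$ is transcendental over $K$. Let $\Gamma$ be the group of rank one formed by the numbers $\zeta p^a$, with $\zeta$ a root of unity and $a\in\Q$.

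By Theorem~\ref{thm:periods}(b) and~(c), $M_\lambda$ satisfies the period conjecture for all $\lambda=\zeta p^a$ with $a\neq0$ and $\lambda\notin L_\Gamma$. The group $\Gamma\cap L_\Gamma$ is discrete in $\CC^\times$. Indeed, a valuation of $L_\Gamma$ above $p$ bounds the denominator of $a$, and $L_\Gamma$ contains only finitely many roots of unity. The numbers $\lambda$ that remain are dense in $\CC$.
\end{proof}

\begin{rmk}\label{rmk:announced}
The proof of Theorem~\ref{thm:periods} uses no information about classical periods, so any such information can be combined with it.

Grant the announcements mentioned in the introduction. Schanuel's conjecture supplies the prime $p$ in the last proof. So for every pair $(X,Y,f)$ over $\Qbar$ we have $d(\lambda)=0$ on a dense set of algebraic numbers $\lambda$. For these $\lambda$, the announced period theorem gives
\[
\trdeg\Per(M_\lambda)=\dim G_M^{\per}+\dim\mathrm{MT}\bigl(\langle M\rangle^{\cl}\bigr),
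\]
where $\mathrm{MT}$ denotes the Mumford--Tate group. By (F2), the right side is computed by a differential equation and a mixed Hodge structure.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{And89} Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{And00} Y.~Andr\'e, S\'eries Gevrey de type arithm\'etique, I, \emph{Ann. of Math.} 151 (2000), 705--740.

\bibitem{AHW} A.~Asok, M.~Hoyois and M.~Wendt, Affine representability results in $\mathbb A^1$-homotopy theory, I, \emph{Duke Math. J.} 166 (2017).

\bibitem{Ayo07} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique}, Ast\'erisque 314--315, 2007.

\bibitem{Ayo10} J.~Ayoub, Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti, \emph{J. Inst. Math. Jussieu} 9 (2010).

\bibitem{Ayo14} J.~Ayoub, L'alg\`ebre de Hopf et les groupes de Galois motiviques d'un corps de caract\'eristique nulle, I and II, \emph{J. reine angew. Math.} 693 (2014).

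\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100, 1982.

\bibitem{CG} U.~Choudhury and M.~Gallauer Alves de Souza, An isomorphism of motivic Galois groups, \emph{Adv. Math.} 313 (2017).

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{Del} P.~Deligne, Th\'eorie de Hodge, III, \emph{Publ. Math. IH\'ES} 44 (1974).

\bibitem{FJ} J.~Fres\'an and P.~Jossen, \emph{Exponential motives}, book manuscript.

\bibitem{GPL} M.~Gallauer and S.~Pepin Lehalleur, Exponentiation of coefficient systems and exponential motives, arXiv:2211.17247.

\bibitem{HR} M.~Hien and C.~Roucairol, Integral representations for solutions of exponential Gau\ss--Manin systems, \emph{Bull. Soc. Math. France} 136 (2008).

\bibitem{HMS} A.~Huber and S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

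\bibitem{IM} F.~Ivorra and S.~Morel, The four operations on perverse motives, arXiv:1901.02096.

\bibitem{Jac} E.~Jacobsen, Malcev completions, Hodge theory, and motives, preprint.

\bibitem{Kat} N.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants, \emph{Commun. Number Theory Phys.} 5 (2011).

\bibitem{Miy} J.~Miyachi, Localization of triangulated categories and derived categories, \emph{J. Algebra} 141 (1991).

\bibitem{Nee} A.~Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 25 (1992).

\bibitem{OAI} OpenAI, \emph{Monodromy and algebraic relations among periods}, \emph{The Mumford--Tate conjecture for abelian varieties}, and an announced proof of Schanuel's conjecture, preprints, December 2026.

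\bibitem{vdPS} M.~van der Put and M.~Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem{Riv} T.~Rivoal, On the arithmetic nature of the values of the Gamma function, Euler's constant, and Gompertz's constant, \emph{Michigan Math. J.} 61 (2012).

\bibitem{Rob} M.~Robalo, $K$-theory and the bridge from motives to noncommutative motives, \emph{Adv. Math.} 269 (2015).

\bibitem{Shi} A.~B.~Shidlovskii, \emph{Transcendental numbers}, de Gruyter, 1989.

\bibitem{Ter} L.~Terenzi, Tensor structure on perverse Nori motives, preprint.

\bibitem{Tub} S.~Tubach, On the Nori and Hodge realisations of Voevodsky motives, \emph{Compos. Math.} (2025).

\bibitem{Vir} R.~Virk, Realizations of exponential sheaves and Fourier transform, arXiv:2605.14904.

\bibitem{Xia} Li Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.

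\end{thebibliography}

\end{document}
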